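\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{A Counting Proof of Cocycle Rigidity on Strongly Irreducible Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chandgotia and Thorat showed that a continuous cocycle on a strongly irreducible $\Z^d$ subshift, $d\geq 2$, is a bounded perturbation of a homomorphism, provided that the target group is hyperbolic and its elements of infinite order have cyclic centralisers. From this they determined which sets of boxes admit a stationary finitely dependent tiling of the plane. We give a short proof of the rigidity theorem by counting the values of the cocycle. The proof uses no periodic points and no hyperbolic geometry. It works for every group which does not contain $\Z^2$, for every torsion-free group, and, modulo a finite subgroup, for all groups. It also shortens the applications to tilings by boxes and to graph homomorphisms.
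\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random configuration on $\Z^d$ is called finitely dependent when its restrictions to any two sets further apart than some fixed distance are independent. If such a process is also stationary, then its support is a strongly irreducible subshift: any two patterns which occur in it can be made to occur together, once they are separated by that distance. So one can show that a combinatorial model carries no stationary finitely dependent process by showing that it contains no strongly irreducible subshift.

Proper colorings were the first test case. For $d\geq 2$, Holroyd and Liggett \cite{HL} found stationary finitely dependent $4$-colorings of $\Z^d$, and Holroyd, Schramm and Wilson \cite{HSW} ruled out $3$-colorings. Chandgotia and Meyerovitch \cite{CM} used the height function of $3$-colorings to rule out strongly irreducible subshifts as well. Other models have height functions, or cocycles, with values in non-abelian groups. To handle these, Chandgotia and Thorat \cite[Theorem 1.2]{CT} proved a rigidity theorem for cocycles with values in a hyperbolic group having the CIC property, which means that every element of infinite order has a cyclic centraliser. Our purpose is to give a simpler proof of their theorem, in the following stronger form.

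\begin{theorem}\label{thm:main}
Let $d\geq 2$, let $X$ be a strongly irreducible $\Z^d$ subshift, and let $c$ be a cocycle on $X$ with values in a group $G$. Assume that $G$ has no subgroup isomorphic to $\Z^2$, or that $G$ is torsion-free. Then there are a homomorphism $\theta:\Z^d\to G$ and a finite set $K\subset G$ such that
\[ c(x,v)\in K\,\theta(v)\,K\qquad\text{for all }x\in X,\ v\in\Z^d. \]
\end{theorem}

A group with the CIC property cannot contain $\Z^2$, since the centraliser of a non-trivial element of that subgroup would not be cyclic. In a finitely generated group the elements of $K$ have bounded word length. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.2]{CT}. Hyperbolic groups do not contain $\Z^2$ either \cite[III.$\Gamma$.3.10]{BH}, so each of the two hypotheses in \cite{CT} is enough without the other.

Theorem \ref{thm:main} follows in a few lines from a statement about all groups. In it we regard elements of $\Lambda/F$ as subsets of $G$.

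\begin{theorem}\label{thm:general}
Let $d\geq 2$, let $X$ be a strongly irreducible $\Z^d$ subshift, and let $c$ be a cocycle on $X$ with values in any group $G$. There are a subgroup $\Lambda\leq G$, a finite normal subgroup $F$ of $\Lambda$, a surjective homomorphism $\Theta:\Z^d\to\Lambda/F$ and a finite set $K\subset G$ such that:
\begin{enumerate}
\item for all but finitely many $v\in \Z^d$ there is $x\in X$ with $c(x,v)\in\Theta(v)$;
\item $c(x,v)\in K\,\Theta(v)\,K$ for all $x\in X$ and $v\in\Z^d$.
\end{enumerate}
\end{theorem}

Part (1) has no error term, which makes it convenient in applications. We use it to reprove the characterization of tilings by boxes \cite[Theorem 1.3]{CT}, which settled the planar case of a problem of Gao, Jackson, Krohne and Seward \cite{GJKS}. Here $X(\R)$ is the space of tilings by $\R$, and $\Free(2^{\Z^2})$ is the space of points of $\{0,1\}^{\Z^2}$ with trivial stabiliser.

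\begin{theorem}[Chandgotia--Thorat]\label{thm:boxes}
For a finite non-empty set $\R$ of planar boxes with integer sides, the following conditions are equivalent.
\begin{enumerate}
\item For some $m,n>1$, every box in $\R$ can be tiled by $m\times1$ and $1\times n$ bars.
\item $X(\R)$ contains no strongly irreducible subshift.
\item $X(\R)$ carries no stationary finitely dependent process.
\item No map $\Free(2^{\Z^2})\to X(\R)$ is continuous and equivariant.
\end{enumerate}
\end{theorem}

Our proof of rigidity and the one in \cite{CT} start from the same observation: for fixed $v$, the values $c(x,v)$ agree up to bounded factors on both sides. This is \cite[Proposition 7.2]{CT}, where it is traced to \cite[Section 9]{CM}, and we reprove it as Lemma \ref{lem:two-sided}. The argument in \cite{CT} then builds configurations which are periodic along lines, extracts a primitive element for each coordinate direction, compares the directions, controls the exponents with the Morse lemma, and inducts on $d$. We replace all of this by Proposition \ref{prop:count}. Its only input is mixing, together with the fact that $c(\cdot,v)$ takes a bounded \emph{number} of values. We choose two open sets between which the cocycle takes as few values as possible. The resulting finite sets of values cannot be made smaller, so the returns of the cocycle to the first open set must permute them, and this produces $\Theta$.

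Several older ideas lie behind that proposition. Its first step is Furstenberg's intersection lemma for weakly mixing systems \cite{Furstenberg}, with values counted. The extremal choice resembles the usual construction of a synchronizing word (compare \cite{Bertrand}). A measurable relative is Popa's criterion for untwisting cocycles of weakly mixing actions \cite{Popa,Furman}. For full shifts, and for shifts with suitable specification properties, cocycles are known to be continuously cohomologous to homomorphisms \cite{Schmidt,CJ,Cohen}. That stronger conclusion fails here (Remark \ref{rem:cob}). A later preprint of Thorat \cite{Thorat} concerns cocycles on tiling spaces; we have not had access to its text and make no comparison with it.

The paper is arranged as follows. Section \ref{sec:background} collects definitions and examples. Section \ref{sec:rigidity} proves Theorems \ref{thm:main} and \ref{thm:general}, without appeal to any outside result. Section \ref{sec:applications} treats tilings and graph homomorphisms, and Section \ref{sec:open} lists two questions. The appendix recalls an elementary tiling lemma. The density theorems of \cite{CT} are independent of cocycle rigidity, and we do not revisit them.

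\subsection*{Notation}
Groups are discrete, with identity $e$. The standard basis of $\Z^d$ is $e_1,\dots,e_d$, and distances in $\Z^d$ are measured in the $\ell_\infty$ norm. The cardinality of a set $S$ is $|S|$.

\section{Background}\label{sec:background}

\subsection{Subshifts and finitely dependent processes}
Let $\A$ be a finite set. The group $\Z^d$ acts on $\A^{\Z^d}$ by $(\sigma^v x)_u=x_{u+v}$. A \textbf{subshift} is a non-empty closed invariant set $X\subset\A^{\Z^d}$. It is \textbf{strongly irreducible} with distance $k$ if, for all $x,y\in X$ and all finite $A,B\subset\Z^d$ at distance greater than $k$, some $z\in X$ agrees with $x$ on $A$ and with $y$ on $B$. It is \textbf{mixing} if, for all non-empty open $P,Q\subset X$, we have $P\cap\sigma^{-v}Q\neq\emptyset$ for all but finitely many $v$. Strong irreducibility implies mixing, because cylinder sets form a base of the topology.

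The support of a stationary finitely dependent process is a strongly irreducible subshift, because two independent events of positive probability have an intersection of positive probability.

\subsection{Cocycles}
A \textbf{cocycle} on $X$ with values in $G$ is a continuous map $c:X\times\Z^d\to G$ satisfying
\[ c(x,u+v)=c(x,u)\,c(\sigma^u x,v). \]
Since $G$ is discrete, each $c(\cdot,v)$ is locally constant and has finite image $c(X,v)$.

Suppose that a local, shift-equivariant rule lets each $x\in X$ label the directed edges of $\Z^d$ by elements of $G$. Suppose also that opposite edges get inverse labels and that the product around every unit square is $e$. Then the product of the labels along a path from $0$ to $v$ does not depend on the path, and it defines a cocycle. Both of our examples arise in this way.

\begin{example}[Tilings by bars]\label{ex:bars}
Tilings always use translates of the tiles with corners in $\Z^2$. Recording for each unit square its tile and its position in that tile makes $X(\R)$ a subshift of finite type.

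Let $m,n>1$ and $G=\langle a,b\mid a^m,b^n\rangle=\Z/m\Z*\Z/n\Z$. The following cocycle is due to Kenyon and Kenyon \cite{KK}, after Conway and Lagarias \cite{CL} and Thurston \cite{Thurston}. In a tiling by $m\times1$ and $1\times n$ bars, an edge on the boundary of a bar is labelled $a$ if it points right and $b$ if it points up. An upward edge inside a horizontal bar, at distance $i$ from its left end, is labelled $a^{-i}ba^i$. A rightward edge inside a vertical bar, at height $j$ above its bottom, is labelled $b^{-j}ab^j$. Since $a^m=b^n=e$, these formulas also hold at the ends of the bars. For a square in a horizontal bar, the two routes from the lower left to the upper right corner give
\[ a\cdot a^{-i-1}ba^{i+1}=a^{-i}ba^i\cdot a, \]
and vertical bars are symmetric. So we obtain a cocycle $c$.

Let $\pi:G\to\Z/m\Z\times\Z/n\Z$ be the homomorphism with $\pi(a)=(1,0)$ and $\pi(b)=(0,1)$. Let $\ell(g)$ be the number of syllables from $\langle a\rangle$ in the reduced form of $g$, so that $\ell(gh)\leq\ell(g)+\ell(h)$. Reading off the labels gives, for $v\in\Z^2$ and $N\geq1$,
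\begin{equation}\label{eq:bars}
\pi(c(x,v))=(v_1 \bmod m,\ v_2\bmod n),\qquad \ell(c(x,Ne_1))\leq N .
\end{equation}
\end{example}

\begin{example}[Homshifts]\label{ex:hom}
Let $H$ be a finite simple graph with no cycle of length four, and let $\Hom(\Z^d,H)$ be the space of graph homomorphisms from $\Z^d$ to $H$. Let $G$ be the free group with one generator for each edge of $H$, the two orientations of an edge being mutually inverse letters. Label each directed edge of $\Z^d$ by its image in $H$. A closed walk of length four in $H$ has two opposite vertices equal, so its word is trivial. We obtain a cocycle, as in \cite[Section 2]{CT}, for which $c(x,Ne_1)$ is the word of a walk of length $N$.
\end{example}

\subsection{Free products}
For the application to tilings we need two standard facts about $G=\langle a\rangle*\langle b\rangle$; see \cite[Chapter I]{Serre}.
\begin{itemize}
\item[(F1)] An element which is not conjugate into a factor is conjugate to a word $a^{i_1}b^{j_1}\cdots a^{i_t}b^{j_t}$ with $t\geq1$ and all syllables non-trivial.
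\item[(F2)] The normaliser of a non-trivial finite subgroup is conjugate into a factor.
\end{itemize}
Indeed, (F1) is cyclic reduction. For (F2), a finite subgroup fixes a vertex of the Bass--Serre tree. Edge stabilisers are trivial, so for a non-trivial subgroup this vertex is unique, and the normaliser fixes it too.

\section{Rigidity of cocycles}\label{sec:rigidity}

The assumption $d\geq2$ enters only in the first lemma, where it gives room to move a path off itself.

\begin{lemma}\label{lem:two-sided}
Let $c$ be a cocycle on a strongly irreducible $\Z^d$ subshift $X$, with $d\geq2$. There is a finite set $K\subset G$ such that $c(x,v)\in K\,c(y,v)\,K$ for all $x,y\in X$ and $v\in\Z^d$. In particular, $|c(X,v)|\leq|K|^2$ for every $v$.
\end{lemma}

\begin{proof}
By compactness there is $r$ such that each $c(x,\pm e_i)$ is determined by $x|_{[-r,r]^d}$. Then $c(x,v)$ is determined by the restriction of $x$ to the $r$-neighbourhood of any lattice path from $0$ to $v$. Let $k$ be a strong irreducibility distance, let $L=k+2r+1$, and let $K$ be the union of the sets $c(X,u)$ over $\|u\|_\infty\leq L$.

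Join $0$ to $v$ by a path $\gamma$ along which every coordinate is monotone. If $v_1v_2\geq0$, put $u=L(e_1-e_2)$. The first two coordinates of any vector in $\gamma-\gamma$ then have non-negative product, while those of any vector at distance less than $L$ from $u$ have negative product. So $\gamma$ and $\gamma+u$ are at distance at least $L$. If $v_1v_2<0$, the same holds with $u=L(e_1+e_2)$. By strong irreducibility there is $z\in X$ such that, on the $r$-neighbourhood of $\gamma$, $z$ agrees with $x$ and $\sigma^uz$ agrees with $y$. Hence
\[ c(x,v)=c(z,v)=c(z,u)\,c(\sigma^uz,v)\,c(\sigma^{u+v}z,-u)\in K\,c(y,v)\,K. \qedhere \]
\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}\label{prop:count}
Let $c$ be a cocycle on a mixing $\Z^d$ subshift $X$, and suppose that $\sup_w|c(X,w)|<\infty$. Then there are a non-empty open set $U\subset X$ and a subgroup $\Gamma\leq\Z^d\times G$ such that:
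\begin{enumerate}
\item[(a)] $(v,c(x,v))\in\Gamma$ whenever $x\in U$ and $\sigma^vx\in U$;
\item[(b)] the group $F=\{g\in G:(0,g)\in\Gamma\}$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
The letters $P,Q,U,V$ will denote non-empty open subsets of $X$. For $w\in\Z^d$ let
\[ S_w(P,Q)=\{c(x,w): x\in P,\ \sigma^wx\in Q\}. \]
This set grows with $P$ and $Q$. If $c(\cdot,s)$ is constantly $g$ on $P$ and $c(\cdot,t)$ is constantly $h$ on $Q$, then expanding $c(x,w+t)$ in two ways gives
\begin{equation}\label{eq:transport}
S_{w+t-s}(\sigma^sP,\sigma^tQ)=g^{-1}\,S_w(P,Q)\,h .
\end{equation}

For every pair $(P,Q)$, the number $\max_w|S_w(P,Q)|$ is a positive integer. Choose a pair $(U,V)$ which minimises it, call the minimum $\kappa$, and put
\[ T_w=S_w(U,V),\qquad N(P,Q)=\{w\in\Z^d:|S_w(P,Q)|\geq\kappa\}. \]
Then $|T_w|\leq\kappa$ for every $w$, and every $N(P,Q)$ is non-empty. Call a subset of $\Z^d$ \emph{large} if it contains some $N(P,Q)$.

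\smallskip
\textbf{Step 1: Translates and finite intersections of large sets are large.}
Given $P,Q$ and $u\in\Z^d$, choose $Q'\subset\sigma^{-u}Q$ on which $c(\cdot,u)$ is constant. By \eqref{eq:transport} with $s=0$ and $t=u$, we have $N(P,Q')+u\subset N(P,Q)$. So $N(P,Q)-u$ is large.

Given $P_1,Q_1,P_2,Q_2$, mixing provides $u$ for which $P_1\cap\sigma^{-u}P_2$ and $Q_1\cap\sigma^{-u}Q_2$ are both non-empty. Choose $P$ inside the first set and $Q$ inside the second, with $c(\cdot,u)$ constant on each. Then $N(P,Q)\subset N(P_1,Q_1)$. By \eqref{eq:transport} with $s=t=u$, also $N(P,Q)=N(\sigma^uP,\sigma^uQ)\subset N(P_2,Q_2)$.

\smallskip
\textbf{Step 2: The group $\Gamma$.}
Define
\[ \Gamma=\{(v,g)\in\Z^d\times G:\ T_{w+v}=g\,T_w\text{ for all $w$ in some large set}\}. \]
Clearly $(0,e)\in\Gamma$. Let $(v,g),(v',g')\in\Gamma$, with large sets $E,E'$. Then $T_{w+v'+v}=gg'T_w$ for $w\in E'\cap(E-v')$, and $T_{w-v}=g^{-1}T_w$ for $w\in E+v$. By Step 1, $\Gamma$ is a subgroup.

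\smallskip
\textbf{Step 3: Proof of (a) and (b).}
Let $x,\sigma^vx\in U$ and $g=c(x,v)$. Choose a neighbourhood $P\subset U\cap\sigma^{-v}U$ of $x$ on which $c(\cdot,v)$ is constant. By \eqref{eq:transport} with $s=v$ and $t=0$,
\[ S_{w+v}(P,V)=g\,S_w(\sigma^vP,V)\qquad\text{for all }w. \]
The left side lies in $T_{w+v}$ and the right side lies in $gT_w$. For $w\in N(\sigma^vP,V)$ the displayed set has at least $\kappa$ elements, whereas $T_{w+v}$ and $gT_w$ have at most $\kappa$. So $T_{w+v}=gT_w$ for these $w$, which proves (a).

Let $g_1,\dots,g_p$ be distinct elements of $F$. By Step 1 there is $w\in N(U,V)$ with $g_iT_w=T_w$ for all $i$. Pick $h\in T_w$. Then $g_1h,\dots,g_ph$ are distinct elements of $T_w$, so $p\leq\kappa$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $K$ from Lemma \ref{lem:two-sided}. That lemma lets us apply Proposition \ref{prop:count}, which gives $U$, $\Gamma$ and $F$. By mixing and (a), for all but finitely many $v$ there is $x$ with $(v,c(x,v))\in\Gamma$. So the projection of $\Gamma$ to $\Z^d$ is a subgroup with finite complement, hence all of $\Z^d$. The kernel of this projection is $\{0\}\times F$. Let $\Lambda$ be the projection of $\Gamma$ to $G$. Then $F$ is normal in $\Lambda$, and
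\[ \Theta(v)=\{g\in G:(v,g)\in\Gamma\} \]
defines a surjective homomorphism $\Z^d\to\Lambda/F$ which satisfies (1). Lemma \ref{lem:two-sided} now gives (2) for all but finitely many $v$. To cover the remaining $v$, add to $K$ the identity and the finite sets $c(X,v)\Theta(v)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general}. If $G$ is torsion-free, then $F$ is trivial and we take $\theta=\Theta$.

Suppose that $G$ does not contain $\Z^2$. We claim that the finitely generated abelian group $\Lambda/F$ has rank at most one. Otherwise choose $g,h\in\Lambda$ whose images generate a copy of $\Z^2$. All the conjugates $g^jhg^{-j}$ lie in the finite set $hF$, so two of them coincide, and $g^j$ commutes with $h$ for some $j\geq1$. Then $\langle g^j,h\rangle\cong\Z^2$, a contradiction.

Let $F'\leq\Lambda$ be the preimage of the torsion subgroup of $\Lambda/F$. It is finite and normal, and $\Lambda/F'$ is trivial or infinite cyclic. So the quotient map $\Lambda\to\Lambda/F'$ has a section which is a homomorphism. Let $\theta(v)$ be the image of $\Theta(v)F'$ under this section. Then $\theta$ is a homomorphism and $\Theta(v)\subset\theta(v)F'$. The theorem follows, with $F'K$ in place of $K$.
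\end{proof}

We close the section with two examples which limit further strengthening.

\begin{remark}
Theorem \ref{thm:main} is false for some groups. Let $G$ be the central extension of $\Z^2$ by $\langle z\rangle\cong\Z/2\Z$ in which lifts $g_1,g_2$ of $e_1,e_2$ satisfy $g_2g_1=g_1g_2z$. Let $X$ consist of the labellings of the edges of $\Z^2$ by $\Z/2\Z$ with odd sum around every unit square. Its elements are obtained from a fixed one by adding the gradient of an arbitrary function $\Z^2\to\Z/2\Z$, so $X$ is strongly irreducible. Assigning $g_iz^\varepsilon$ to an edge in direction $e_i$ with label $\varepsilon$ defines a cocycle, and $c(x,v)$ projects to $v$. A homomorphism $\theta$ as in Theorem \ref{thm:main} would project to an endomorphism of $\Z^2$ at bounded distance from the identity, hence to the identity. But no lift of $e_1$ commutes with a lift of $e_2$.
\end{remark}

\begin{remark}\label{rem:cob}
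The last remark of \cite[Section 7]{CT} raises the question whether, for hyperbolic $G$, one can write $c(x,v)=f(x)\theta(v)f(\sigma^vx)^{-1}$ with $f$ continuous. The answer is no, even for $G=\Z$. Let $X$ be the strongly irreducible subshift of integer gradients $\nabla y$ of configurations $y\in\{0,1\}^{\Z^d}$, and let $c(\nabla y,v)=y_v-y_0$. Given such a representation, boundedness forces $\theta=0$. Then $y\mapsto y_0+f(\nabla y)$ is continuous and shift-invariant on the full shift, hence constant. This is impossible, since the two constant configurations have the same gradient.
\end{remark}

\section{Subshifts containing no strongly irreducible subshift}\label{sec:applications}

Both applications use only part (1) of Theorem \ref{thm:general}. As in \cite[Section 8]{CT}, the contradiction comes from comparing the growth of $\Theta(Ne_1)$ with the largest growth that the model allows.

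\subsection{Tilings by boxes}

\begin{proposition}\label{prop:nobars}
If $m,n>1$ and every box in $\R$ can be tiled by $m\times1$ and $1\times n$ bars, then $X(\R)$ contains no strongly irreducible subshift.
\end{proposition}

\begin{proof}
Fix a tiling by bars of each box in $\R$. Subdividing tiles is a local equivariant rule, so Example \ref{ex:bars} gives a cocycle $c$ on $X(\R)$ which satisfies \eqref{eq:bars}. Suppose that $X\subset X(\R)$ is a strongly irreducible subshift, and apply Theorem \ref{thm:general} to the restriction of $c$.

By part (1) of that theorem and \eqref{eq:bars}, $\pi(\Lambda)$ contains $(1,1)$. So $\Lambda$ is not conjugate into a factor, and by (F2) it has no non-trivial finite normal subgroup. Therefore $F$ is trivial, and $\Lambda$ is abelian and torsion-free.

Let $g=\Theta(e_1)$. For every sufficiently big $N$ there is $x\in X$ with $g^N=c(x,Ne_1)$, so that
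\[ \pi(g^N)=(N\bmod m,\ 0),\qquad \ell(g^N)\leq N. \]
Two consecutive values of $N$ give $\pi(g)=(1,0)$. Thus $g\neq e$, and so $g$ has infinite order. By (F1), some conjugate $h^{-1}gh$ equals $a^{i_1}b^{j_1}\cdots a^{i_t}b^{j_t}$ with all syllables non-trivial. Since $j_1+\dots+j_t\equiv0\pmod n$, we must have $t\geq2$. Hence
\[ 2N\leq \ell(h^{-1}g^Nh)\leq N+2\ell(h) \]
for all sufficiently big $N$, which is absurd.
\end{proof}

The rest of Theorem \ref{thm:boxes} is proved as in \cite{CT}, from the same two published results.

\begin{theorem}[{\cite[Theorem 3.1]{GJ}}]\label{thm:GJ}
For every $N\geq1$, there is a continuous equivariant map from $\Free(2^{\Z^2})$ to the space of tilings by the four boxes with sides in $\{N,N+1\}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.15]{Bernshteyn} with \cite{HL}; see \cite[Section 7]{GR}}]\label{thm:cont}
A $\Z^2$ subshift of finite type which receives a continuous equivariant map from $\Free(2^{\Z^2})$ carries a stationary finitely dependent process.
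\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:boxes}]
Proposition \ref{prop:nobars} is (1)$\Rightarrow$(2). Taking supports gives (2)$\Rightarrow$(3), and Theorem \ref{thm:cont} gives (3)$\Rightarrow$(4). Finally, suppose that (1) fails. By Lemma \ref{lem:large} there is $N$ such that $\R$ tiles each of the four boxes with sides in $\{N,N+1\}$. Fix a tiling of each, and use these to subdivide the tilings provided by Theorem \ref{thm:GJ}. This shows that (4) fails.
\end{proof}

\subsection{Homshifts}
The following result is also from \cite{CT}. With Theorem \ref{thm:general}, the analysis of frozen configurations used there is not needed.

\begin{proposition}
Let $d\geq2$ and let $H$ be a finite simple graph with no cycle of length four. Then $\Hom(\Z^d,H)$ contains no strongly irreducible subshift.
\end{proposition}

\begin{proof}
Otherwise apply Theorem \ref{thm:general} to the cocycle of Example \ref{ex:hom} on such a subshift. The group $G$ is free, so $F$ is trivial. Let $g=\Theta(e_1)$. For all sufficiently big $N$, the element $g^N$ is the word of a walk of length $N$. So the cyclic reduction of $g$ has length at most one, and taking $N$ odd shows that this length is odd. Thus $g$ is conjugate to a single letter $\epsilon$, and the reduced word of $g^N$ contains $\epsilon\epsilon$. But cancelling backtracks in a walk leaves a walk, so the edge $\epsilon$ ends where it starts. This is impossible in a simple graph.
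\end{proof}

\section{Open questions}\label{sec:open}

\subsection{Other acting groups}
Lemma \ref{lem:two-sided} uses the geometry of $\Z^d$, and Step 1 of Proposition \ref{prop:count} uses its commutativity.

\begin{question}
Which finitely generated groups can replace $\Z^d$ in Theorem \ref{thm:general}?
\end{question}

\subsection{Tilings in higher dimensions}
It is asked in \cite[Section 9]{CT} which spaces of tilings by boxes contain a strongly irreducible subshift when $d\geq3$. Theorem \ref{thm:general} places no restriction on the target group, which suggests the following.

\begin{question}
For $d\geq3$, is there a space of tilings by boxes which contains no strongly irreducible subshift, although every cocycle on it satisfies the conclusion of Theorem \ref{thm:general}?
\end{question}

\appendix
\section{Tiling large boxes}

The statement and the argument below are the planar case of a result of Greb\'ik, Ku\v{c}er\'ak and Thorat from the appendix of \cite{CT}. We include them to keep the proof of Theorem \ref{thm:boxes} complete. Recall that if finitely many positive integers have greatest common divisor $1$, then every sufficiently big integer is a non-negative integer combination of them.

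\begin{lemma}\label{lem:large}
If condition (1) of Theorem \ref{thm:boxes} fails, then $\R$ tiles every box whose sides are sufficiently long.
\end{lemma}

\begin{proof}
For a prime $q$, let $\R_q$ be the set of boxes in $\R$ whose height is not divisible by $q$. For every prime $p$, some box in $\R_q$ has width not divisible by $p$; otherwise each box in $\R$ could be tiled by $p\times1$ bars or by $1\times q$ bars. So $\R_q$ is non-empty and its widths have greatest common divisor $1$.

Let $L_q$ be the product of the heights of the boxes in $\R_q$. Copies of any one of these boxes stack to a column of height $L_q$. Placing such columns side by side tiles the $W\times L_q$ box for all sufficiently big $W$. Since $q\nmid L_q$, no prime divides all the numbers $L_q$, so finitely many of them have greatest common divisor $1$. Stacking the corresponding boxes of width $W$ tiles the $W\times W'$ box whenever $W$ and $W'$ are both sufficiently big.
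\end{proof}

\end{document}
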